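\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\begin{center}
{\Large\bf $B \to D \tau \nu$ Branching Ratios:\\ One Number from Lattice QCD}
\\[30pt]
{\bf Abstract}
\end{center}

\noindent
A charged Higgs affects only the helicity suppressed part of $B\to D\tau\nu$, so the reach of this mode depends on how well that part is known in the Standard Model. The predictions entering the present average for $Br(B\to D\tau\nu)/Br(B\to D\ell\nu)$ have errors of $1\%$ or more, and need two form factors over the whole phase space. We show that, once the $B\to De\nu$ spectrum is measured, a single lattice number is enough: the ratio $f_0/f_+$ at the recoil $w_*\simeq1.18$. Analyticity, unitarity and $f_0(0)=f_+(0)$ then confine the relative error on the tau rate between $-0.05\%$ and $+0.14\%$, to all orders in the $z$ expansion. The same ratio at zero recoil leaves an ambiguity of about $\pm1\%$. With published lattice data, the tau rate normalized to the reweighted electron spectrum has a hadronic error of $0.4\%$, and its dependence on the scalar coupling is fixed to $0.7\%$.

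\vskip 1.5cm

Direct searches at the LHC have so far found a single Higgs boson, and tree-level decays of heavy flavors remain one of the few places where a charged partner could show up indirectly. Semitauonic $B$ decays are of particular interest, since their measured rates have stayed above the Standard Model (SM) expectation for more than a decade~\cite{review}. For $R(D)=Br(B\to D\tau\nu)/Br(B\to D\ell\nu)$ the 2025 world average is $0.358\pm0.024$, against a prediction of $0.296\pm0.004$~\cite{hflav}, and new measurements keep arriving~\cite{belle2}. As the first error shrinks, the second will decide how small a scalar coupling can be seen. Here we ask how much has to be known about QCD in order to predict the tau rate. We find that one number suffices, provided it is computed at the right recoil.

In the normalization of Kamenik and Mescia~\cite{km}, charged scalar exchange is described by
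\be
\mathcal H_{eff}=\frac{G_F}{\sqrt2}V_{cb}\Big[(\bar c\gamma_\mu(1-\gamma_5)b)(\bar\tau\gamma^\mu(1-\gamma_5)\nu)
+C^\tau_{NP}\,(\bar c(1+\gamma_5)b)(\bar\tau(1-\gamma_5)\nu)\Big]+\mathrm{h.c.},
\ee
while the electron mode is left as in the SM. The decay rate depends on the combination
\be\label{eq:g}
g\equiv\frac{C^\tau_{NP}}{m_\tau(m_b-m_c)}
\;\longrightarrow\;
-\frac{m_b}{m_b-m_c}\,\frac{\tan^2\beta}{m_{H^+}^2(1+\epsilon_0\tan\beta)}\,,
\ee
where the last expression holds for a second Higgs doublet with minimal flavor violation. In $B\to\tau\nu$ the analogous coupling has to be separated from the product $f_B|V_{ub}|$. In $B\to D\tau\nu$ the light lepton mode provides the normalization at every value of $w=v_B\cdot v_D$~\cite{soni,trine,km}:
\be\label{eq:rate}
\frac{d\Gamma_\tau}{dw}=(1-u)^2\left[1+\frac u2+\frac{3u}{2}\,|1+g\,t|^2\,
\frac{\kappa^2}{w^2-1}\left(\frac{f_0}{f_+}\right)^{2}\right]\frac{d\Gamma_e}{dw}\,.
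\ee
Here $t=m_B^2+m_D^2-2m_Bm_Dw$, $u=m_\tau^2/t$, $\kappa=(m_B^2-m_D^2)/(2m_Bm_D)$, and $d\Gamma_e/dw\propto|V_{cb}|^2(w^2-1)^{3/2}f_+^2$. The tau mode covers $1\le w\le w_\tau=1.430$. The electron mode extends to $w=1.591$, where $t=0$ and the form factors obey $f_0=f_+$.\footnote{We use $m_B=5.27942$, $m_D=1.86723$ and $m_\tau=1.7768$~GeV, as in ref.~\cite{bg}. The function $\Delta(w)$ of ref.~\cite{km} equals $\kappa f_0/[(w+1)f_+]$.}

The hadronic uncertainties in eq.~(\ref{eq:rate}) come from the shape of $f_+$ and from the function $f_0/f_+$. Ref.~\cite{km} used a one-parameter shape and a constant $\Delta(w)$. It obtained $R(D)=0.28\pm0.02$, and an error of $4\%$ once the electron mode is cut at $w_\tau$. Unquenched lattice calculations~\cite{milc,hpqcd} and better spectra have since reduced the error on $R(D)$ to $1.0\%$ in the most precise fits entering the average, such as that of Bigi and Gambino~\cite{bg}. These fits use truncated series, and their results range from $0.288(4)$ to $0.304(3)$~\cite{hflav}. A recent global analysis also finds a visible dependence on the parametrization~\cite{fang}. The dispersive matrix method~\cite{lellouch} avoids the truncation, but has the larger error $0.296(8)$~\cite{dm}.

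Two earlier ideas come closest to ours. Be\v cirevi\'c, Ko\v snik and Tayduganov~\cite{bkt} combined the measured light lepton spectrum with a one-parameter ansatz for $f_0/f_+$, linear in $t$. Isidori and Sumensari~\cite{is} reweighted the light lepton events so that the vector parts of the two rates match, a recipe applied to pseudoscalar final states in ref.~\cite{flynn}. We also reweight the light lepton events, but we include the scalar part in the weight and replace the ansatz by a bound.

Our only dynamical assumption is the standard dispersive constraint~\cite{bgl}, which we take in the form given in ref.~\cite{bg}. In the variable $z=(\sqrt{w+1}-\sqrt2)/(\sqrt{w+1}+\sqrt2)$, the functions
\be\label{eq:unit}
F_{+,0}(z)=P_{+,0}(z)\,\phi_{+,0}(z)\,f_{+,0}
\qquad\text{obey}\qquad \|F_+\|\le1,\quad\|F_0\|\le1 .
\ee
They are analytic in the unit disk and real on the real axis. The norm $\|F\|^2$ is the sum of the squared Taylor coefficients, or equivalently the mean of $|F|^2$ on the unit circle. With $r=m_D/m_B$ and $d(z)=(1+r)(1-z)+2\sqrt r\,(1+z)$, the outer functions are
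\be
\phi_+=12.43\,\frac{(1+z)^2\sqrt{1-z}}{d(z)^5}\,,\qquad
\phi_0=10.11\,\frac{(1-z^2)\sqrt{1-z}}{d(z)^4}\,.
\ee
The factors $P_{+,0}=\prod_p(z-z_p)/(1-zz_p)$ remove the $B_c$ poles, located at $z_p=-0.3084$, $-0.5572$, $-0.6484$ for $f_+$ and at $z_p=-0.4398$, $-0.8243$ for $f_0$. The tau mode occupies $0\le z\le z_\tau=0.0487$, and $t=0$ corresponds to $z_m=0.06459$.

Suppose now that $f_0/f_+$ is known to equal $y_1$ at one point $z_1\in[0,z_\tau]$. Let $\Omega=P_+\phi_+/(P_0\phi_0)$, and define a linear function $\psi(z)=\psi_0+\psi_1z$ and a reference ratio $y(z)$ by
\be\label{eq:psi}
\psi(z_1)=\frac{\Omega(z_1)}{y_1}\,,\qquad \psi(z_m)=\Omega(z_m)\,,\qquad
y(z)=\frac{\Omega(z)}{\psi(z)}\,.
\ee
By construction $y$ agrees with $f_0/f_+$ at $z_1$ and at $z_m$. We give each electron event with $w<w_\tau$ the weight $K=K_V+K_S$, where
\be\label{eq:K}
K_V=(1-u)^2\left(1+\frac u2\right),\qquad
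K_S=(1-u)^2\,\frac{3u}{2}\,\frac{\kappa^2y^2}{w^2-1}\,,
\ee
and we consider the observable
\be\label{eq:T}
T=\frac{\Gamma(B\to D\tau\nu)}{\int_1^{w_\tau}K(w)\,(d\Gamma_e/dw)\,dw}\,.
\ee
The numerator is the ordinary integrated rate, so no differential measurement is needed in the tau mode. Equivalently, $R(D)$ is $T$ times the mean of $K$ over all electron events.

To see what $T$ depends on, write $f_0/f_+=y\,(1+\delta)$. We denote by $\av{\cdots}$ the normalized average with the positive measure $K_S\,d\Gamma_e$, and by $s=\int K_S\,d\Gamma_e/\int K\,d\Gamma_e$ the scalar fraction. Both are determined by the electron spectrum. For $g=0$, eq.~(\ref{eq:rate}) gives exactly
\be\label{eq:id}
T-1=s\,\av{2\delta+\delta^2}\,.
\ee
Thus $T=1$ for any $f_+$ if $\delta$ vanishes, and it remains to bound $\delta$.

From eqs.~(\ref{eq:unit}) and (\ref{eq:psi}) we have $\delta=E/F_+$, with $E=\psi F_0-F_+$. Both $F_+$ and $\psi$ are positive in the physical region, as the numbers below show. The function $E$ is analytic in the disk, and since $|\psi|\le|\psi_0|+|\psi_1|$ on the unit circle,
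\be
\|E\|\le M\equiv1+|\psi_0|+|\psi_1|\,.
\ee
Moreover $E$ vanishes at $z_1$ and $z_m$. Dividing out these zeros we obtain
\be\label{eq:fact}
\delta(z)=\frac{b(z)\,h(z)}{F_+(z)}\,,\qquad
b(z)=\frac{z-z_1}{1-zz_1}\;\frac{z-z_m}{1-zz_m}\,,
\ee
where $h=\sum_nh_nz^n$ is again analytic. Its norm equals that of $E$, because $|b|=1$ on the circle. For $0\le z\le z_\tau$, the Cauchy--Schwarz inequality applied to the series of $h$ and $h'$ gives
\be\label{eq:lip}
|h(z)|\le\frac{M}{\sqrt{1-z^2}}\le\bar M\,,\qquad
|h'(z)|\le M\sqrt{\frac{1+z^2}{(1-z^2)^3}}\le\bar M\,,
\ee
with $\bar M=1.005\,M$. We now insert $h(z)=h(z_1)+[h(z)-h(z_1)]$ in $\av\delta$, and bound the bracket by $\bar M|z-z_1|$. In terms of the moments
\be\label{eq:mom}
\nu=\av{\frac{b}{F_+}},\qquad
\mu_1=\av{\frac{|(z-z_1)\,b|}{F_+}},\qquad
\mu_2=\av{\frac{b^2}{F_+^2}},
\ee
the result is
\be\label{eq:gen}
\big|\av\delta-\nu\,h(z_1)\big|\le\bar M\mu_1\,,\qquad
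0\le\av{\delta^2}\le\bar M^2\mu_2\,.
\ee

For a generic $z_1$ the unknown number $h(z_1)$ dominates the error. However, $b$ is negative throughout the tau region if $z_1=0$, and positive if $z_1=z_\tau$. By continuity there is a point $z_1=z_*$ at which $\nu=0$, and there $h(z_1)$ drops out. Combining eqs.~(\ref{eq:id}) and (\ref{eq:gen}) at this point we find
\be\label{eq:bound}
-2s\bar M\mu_1\;\le\;T-1\;\le\;2s\bar M\mu_1+s\bar M^2\mu_2\,.
\ee
This holds for every pair of form factors allowed by eq.~(\ref{eq:unit}), with no truncation and no heavy quark expansion. The mechanism is that of Gauss--Radau quadrature~\cite{dr}. The prescribed node lies at $t=0$, outside the tau phase space, where kinematics supplies the value of $f_0/f_+$ for free.

To evaluate the bound we use the Fermilab/MILC results~\cite{milc}, which give
\be\label{eq:lat}
\frac{f_0}{f_+}\Big|_{w=1.16}=0.8215(31)\,,\qquad
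\frac{f_0}{f_+}\Big|_{w=1}=0.7525(35)\,,
\ee
with a correlation of $0.85$.\footnote{The published values are $f_+=1.0047(123)$, $f_0=0.8254(94)$ with correlation $0.953$ at $w=1.16$, and $f_+=1.1994(95)$, $f_0=0.9026(72)$ with correlation $0.829$ at $w=1$. They include systematic errors.} At $w=1.16$, i.e.\ $z=0.01924$, one has $\Omega=0.16303$, while $\Omega(z_m)=0.20050$. Hence $\psi=0.19756+0.0455\,z$ and $\bar M=1.25$.

In place of the measured spectrum we take $F_+=0.01564-0.0353z-0.044z^2+0.111z^3-0.20z^4$ from ref.~\cite{bg}. This fit only sets the weights in the averages, and does not affect the central value $T=1$. Its overall normalization, which requires $|V_{cb}|$ or a lattice value of $f_+$, only rescales the width of the interval~(\ref{eq:bound}). We integrate with the five-point rule of table~\ref{tab}, from which all the moments quoted below can be reproduced by hand.\footnote{After the substitution $w=1+(w_\tau-1)x^2$ the integrands are smooth and even in $x$. The most singular factor in the rate is $x^2u(1-u)^2$. Its exact integral over $[0,1]$ is $0.03460$, and the rule gives $0.03456$.}

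\begin{table}[tb]
\begin{center}
\begin{tabular}{cccccccc}
\hline
$w$ & $z$ & $t$ [GeV$^2$] & $10^2F_+$ & $\Gamma_i/\Gamma_e$ & $K_V$ & $K_S$ & $p_i$\\
\hline
1.0095 & 0.00119 & 11.455 & 1.560 & 0.000567 & 0.5971 & 9.902 & 0.0323\\
1.0808 & 0.00991 & 10.049 & 1.529 & 0.03333 & 0.5443 & 1.250 & 0.2397\\
1.1987 & 0.02367 & 7.726 & 1.478 & 0.13868 & 0.4212 & 0.5272 & 0.4208\\
1.3221 & 0.03731 & 5.293 & 1.427 & 0.21121 & 0.2114 & 0.2361 & 0.2869\\
1.4082 & 0.04640 & 3.594 & 1.392 & 0.13588 & 0.0213 & 0.0260 & 0.0203\\
\hline
\end{tabular}
\caption{\label{tab} Quadrature over the tau region at $w_i=1+(w_\tau-1)x_i^2$, where $x_i$ are the positive nodes of the ten-point Gauss--Legendre rule. $\Gamma_i/\Gamma_e$ is the share of the electron width carried by each node. The weights $p_i\propto K_S\Gamma_i$ define $\av{\cdots}$.}
\end{center}
\end{table}

As a check, the mean of $K$ is $0.298$, in agreement with $R(D)=0.299(3)$ from the full fit of ref.~\cite{bg}. The table further gives $s=0.583$ and $\nu\simeq2.73\,(z_1-0.02124)$. The special point is therefore
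\be
w_*=1.177\,,\qquad t_*=8.15~{\rm GeV}^2\,,
\ee
where $\mu_1=3.3\times10^{-4}$ and $\mu_2=9.2\times10^{-4}$. Given the value of $f_0/f_+$ at this one recoil, eq.~(\ref{eq:bound}) becomes
\be\label{eq:one}
-0.05\%\;\le\;T-1\;\le\;+0.14\%\,.
\ee
The present error on the slope of $F_+$, about $0.003$, moves $w_*$ by only $2\times10^{-4}$. An offset of $10^{-3}$ from $w_*$ would widen the interval by $0.05\%$ on each side.

Some input of this kind is unavoidable. Only the product $|1+gt|\,f_0$ enters the decay, so a change of $f_0$ by a factor $1+\lambda t$ respects the constraint at $t=0$ and imitates a real coupling $g=\lambda$. The choice of the point matters as well. If the input is taken at zero recoil, then $\nu=-0.058$. The replacement $F_0\to F_0+\lambda\,b$ leaves $f_+$, the input and the constraint at $t=0$ untouched, but shifts $T$ by $2s\lambda\av{\psi b/F_+}=-0.013\,\lambda$ to first order. The quadratic fit of ref.~\cite{bg} has $\|F_0\|=0.32$, so starting from it any $|\lambda|\le0.68$ is compatible with eq.~(\ref{eq:unit}). An exact lattice result at zero recoil would thus leave an ambiguity of at least $\pm0.9\%$, even if $f_+$ were known exactly.

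We can now put these elements together with the existing lattice data. The published point $w=1.16$ lies just below $w_*$, and has $\nu=-5.5\times10^{-3}$ and $\mu_1=3.4\times10^{-4}$. The small term $\nu h(z_1)$ is controlled by the second ratio in eq.~(\ref{eq:lat}). Indeed, eqs.~(\ref{eq:fact}) and (\ref{eq:lip}) give
\be
h(0)=\frac{F_+(0)}{z_1z_m}\,\delta(0)=12.6\,\delta(0)\,,\qquad |h(z_1)-h(0)|\le\bar Mz_1\,.
\ee

Let $\eta_1$ and $\eta_0$ be the relative deviations of the true ratios at $w=1.16$ and $w=1$ from the central values in eq.~(\ref{eq:lat}). To first order, $\eta_1$ changes $y(z)$ by the relative amount $\eta_1\,\psi(z_1)(z_m-z)/[\psi(z)(z_m-z_1)]$. This averages to $0.894\,\eta_1$ and equals $1.43\,\eta_1$ at $z=0$. With $\Omega(0)=0.14859$ we then have $\delta(0)=0.0006+\eta_0-1.43\,\eta_1$, that is $h(0)=0.007\pm0.035$. Since $h$ is so small, the term $s\av{\delta^2}$ is at most about $2\times10^{-5}$. Keeping $K$ fixed at its central value, eqs.~(\ref{eq:id}) and (\ref{eq:gen}) yield
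\be
T-1=2s\left[0.894\,\eta_1+\nu\,h(0)\right]+\mathcal R
\simeq1.16\,\eta_1-0.08\,\eta_0+\mathcal R\,,
\ee
where $|\mathcal R|\le2s\bar M(\mu_1+z_1|\nu|)+s\av{\delta^2}<7\times10^{-4}$. The zero recoil input enters with a very small weight, as expected so close to $w_*$.\footnote{It can be dropped altogether. The derivation is unchanged if both samples carry a common non-negative weight depending on $w$, and the weight $t+2.3$~GeV$^2$ moves the zero of $\nu$ to $w=1.16$. Cuts in $w$ can be treated in the same way.} Propagating the lattice errors, we obtain
\be\label{eq:sm}
T_{SM}=1.0000\pm0.0040_{\rm lattice}\pm0.0007_{\rm unitarity}\,,
\ee
where the first error is a standard deviation and the second is a bound.

A scalar coupling adds to $T$ the terms $2s\av{t\,(1+\delta)^2}{\rm Re}\,g$ and $s\av{t^2(1+\delta)^2}|g|^2$, with $\av t=7.62$~GeV$^2$ and $\av{t^2}=61.9$~GeV$^4$. The same argument applies to them, with the measures $tK_S\,d\Gamma_e$ and $t^2K_S\,d\Gamma_e$. One finds $\nu=1.6\times10^{-3}$ and $8.5\times10^{-3}$ respectively, and $\mu_1=3.2\times10^{-4}$ in both cases. The relative remainders are then below $0.15\%$, and the lattice errors are $0.7\%$. Altogether,
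\be\label{eq:main}
\begin{split}
T&=1.000(4)+8.88(6)~{\rm GeV}^2\;{\rm Re}\,g+36.0(3)~{\rm GeV}^4\,|g|^2\\
&=1.000(4)+1.53(1)\,{\rm Re}\,C^\tau_{NP}+1.07(1)\,|C^\tau_{NP}|^2\,.
\end{split}
\ee
The second line uses the fixed value $m_b-m_c=3.26$~GeV, appropriate to $\overline{\rm MS}$ masses at the scale $m_b$.

The hadronic error of $0.4\%$ should be compared with $4\%$ for the best ratio of ref.~\cite{km}, with $1.4\%$ for the present average of $R(D)$, and with $2.7\%$ for the truncation-free result of ref.~\cite{dm}.\footnote{We compare with the determinations entering the average of ref.~\cite{hflav}. FLAG~\cite{flag} also quotes a joint fit to lattice and measured spectra, with a smaller nominal error than its lattice-only value. That fit uses a truncated series, with no bound on the neglected terms.} The gain does not come from a reduced sensitivity to scalars. The theoretical error on ${\rm Re}\,C^\tau_{NP}$ is $0.003$ from eq.~(\ref{eq:main}), against $0.009$ from the average of $R(D)$ and $0.026$ from ref.~\cite{km}. For $\epsilon_0=0$ in eq.~(\ref{eq:g}), the Higgs contribution equals the hadronic error at $\tan\beta/m_{H^+}=0.019$~GeV$^{-1}$, instead of $0.034$~GeV$^{-1}$ with the average of $R(D)$.

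It is useful to see where the gain comes from. Multiplying both form factors by $1-\lambda(w-1)$ changes a ratio of rates by the relative amount $2\lambda(\bar w_e-\bar w_\tau)$, where $\bar w$ is the mean recoil of each sample. We find $0.37\lambda$ for $R(D)$, $0.16\lambda$ for the cut ratio of ref.~\cite{km}, $0.03\lambda$ for the weight $K_V$ of ref.~\cite{is}, and zero for $T$. Most of the numerical improvement over $R(D)$ is therefore due to reweighting, and the recipe of ref.~\cite{is}, combined with a fitted parametrization, would give a similar error for this mode. The new element is eq.~(\ref{eq:bound}). It reduces the remaining input from a function to one number, and it bounds the effect of everything else.

Reweighting has an experimental cost, since the shape of $f_+$ now has to be supplied by the normalization sample. Although $K$ grows as $1/(w-1)$ near zero recoil, its variance is finite. From table~\ref{tab}, $N$ electron events determine the denominator of eq.~(\ref{eq:T}) to $1.9/\sqrt N$, before backgrounds and resolution effects. This error is not part of eq.~(\ref{eq:sm}), and it falls below the hadronic one for a few times $10^5$ events.

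Three further limitations should be kept in mind. First, eq.~(\ref{eq:sm}) rests on one lattice calculation. Second, eq.~(\ref{eq:unit}) neglects the weak cuts below the $BD$ threshold~\cite{cuts}. Our argument uses it only through the constant $\bar M$ in eq.~(\ref{eq:lip}), and even doubling $\bar M$ would leave the second error in eq.~(\ref{eq:sm}) well below the first. Third, we have not included QED corrections. Their treatment can change $R(D)$ by up to about $1\%$~\cite{qed}, so that they now exceed the QCD uncertainty.

The significance of the present excess is set by the experimental error and is not changed by our result. For the much larger samples expected at Belle~II and LHCb, however, the task of lattice QCD becomes very specific. Neither an extrapolation to large recoil nor a precise normalization of the form factors is required. What is needed is the ratio $f_0/f_+$ for a $D$ momentum of $1.16$~GeV in the $B$ rest frame, a point that can be selected with twisted boundary conditions~\cite{twist}. We would therefore encourage the calculations under way~\cite{newlat} to quote this ratio directly, with its own error budget. Knowing it to $0.1\%$ would bring the hadronic error on $B\to D\tau\nu$ to the level of one or two per mille.

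\end{document}
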